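\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\def\A{{\mathcal A}}

\title[Colored shortest paths in the Gordian graph]{Quotients of knot groups and shortest paths in the Gordian graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Fix a finitely generated group $H$ and a normal generator. The knots whose groups surject onto $H$, with a meridian going to this generator, span a subgraph of the Gordian graph. We compute its exact density constant for every $H$. For finite non-abelian $H$, we show that the powers of $H$ define a 1-dense metric filtration if and only if the commutator subgroup of $H$ is perfect. In that case any two knots whatsoever are joined by a shortest path with interior in the subgraph. Dihedral groups also give isometric subgraphs, whereas a group of order 6250 gives a 1-dense subgraph that is not isometrically embedded.
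\end{abstract}
\maketitle

\section{Introduction}

The Gordian graph $G$ has a vertex for each isotopy class of oriented knots in $S^3$, and an edge for each pair of classes that differ by one crossing change. We write $d$ for its path metric, so that the distance to the unknot $U$ is the unknotting number. Much of what is known about $G$ says that neighbors are plentiful. Every edge lies in arbitrarily large cliques~\cite{HU}, and every knot has neighbors of arbitrarily high bridge number~\cite{BC}. Two knots at distance two have infinitely many common neighbors~\cite{Ba1}, whose Vassiliev invariants can be prescribed up to any given order~\cite{Ba2}. Recently, Miller proved that for every finite star in $G$ there is an infinite clique whose vertices are adjacent to all vertices of the star~\cite{Mi}.

Baader and Kjuchukova~\cite{BK} brought knot groups into this picture. They call a descending chain of induced subgraphs of $G$ a \emph{1-dense metric filtration} if
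\begin{enumerate}
\item each knot has a neighbor in each member of the chain,
\item the path metric of each member is the restriction of $d$,
\item no knot belongs to all members.
\end{enumerate}
Their theorem provides one such chain: its $n$-th member $G_n$ consists of the knots whose group maps onto a symmetric group $S_m$, $m\geq n$, with meridians going to transpositions. The aim of this note is to replace symmetric groups and transpositions by arbitrary groups and conjugacy classes.

A \emph{marked group} is a finitely generated group $H$ with an element $\mu$ whose conjugates generate $H$. A \emph{coloring} of a knot $K$ by $H$ is an epimorphism from $\pi K=\pi_1(S^3\setminus K)$ to $H$ taking meridians to conjugates of $\mu$. Let $G(H)\subset G$ be the subgraph induced by the knots that have a coloring. It is never empty, by the theorem of Gonz\'alez-Acu\~na and Johnson~\cite{GA,Jo}. We denote the first two derived subgroups of $H$ by $H'$ and $H''$. The \emph{power} $H^{[n]}$ is the group of all $n$-tuples in $H^n$ whose entries agree modulo $H'$, marked by $(\mu,\dots,\mu)$. Thus $G(H^{[n]})$ consists of the knots with $n$ independent colorings by $H$.

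\begin{theorem}\label{filtration}
Let $H$ be a finite non-abelian marked group. The chain $G\supset G(H^{[1]})\supset G(H^{[2]})\supset\cdots$ is a 1-dense metric filtration if and only if $H'$ is perfect.
\end{theorem}

This follows from two more precise results, which allow infinite groups. Write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$. For $g\in H'$, let $N(g)$ be the normal closure of $[\mu,\mu^g]$ in $H$, and put
$$f(H)=\min\{k \mid H'=N(g_1)\cdots N(g_k)\text{ for some }g_1,\dots,g_k\in H'\}.$$
For groups of 2-knots, this is the algebraic Casson--Whitney number of~\cite{JK}. We also need $M(H)=H'/H''$, viewed as a module over $\Lambda=\Z[t^{\pm1}]$, where $t$ acts as conjugation by $\mu$.

\begin{theorem}\label{density}
For every marked group $H$,
$$\max_{K\in G} d(K,G(H))=d(U,G(H))=f(H).$$
If $H$ is finite and non-abelian, then $f(H)$ is the least $k\geq1$ such that the module $M(H)$ can be generated by $k$ elements.
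\end{theorem}

The lower bound here is a variant of the bound of Ma and Qiu on the unknotting number~\cite{MQ}, see also~\cite{It}. The point is that it is always attained. In particular, a finite marked group colors a knot of unknotting number one exactly when $M(H)$ is cyclic.

\begin{theorem}\label{star}
Let $H$ be a marked group with $H'$ perfect and $f(H)\leq1$. If the knots $K_1,\dots,K_n$ lie within distance one of some knot, then $G(H)$ contains an infinite clique whose vertices are adjacent to all of $K_1,\dots,K_n$. Consequently, any two knots are joined by a shortest path whose interior vertices lie in $G(H)$.
\end{theorem}

The hypothesis holds for all finite marked groups with perfect commutator subgroup, for all finitely generated non-abelian simple groups with any $\mu\neq1$, and for the groups of untwisted Whitehead doubles. For the trivial group, the statement is Miller's theorem. Since nothing is assumed about the endpoints of the path, \emph{every} induced subgraph containing $G(H)$ satisfies (1) and (2). Taking $H=S_m$ with $m\geq\max(n,5)$, we recover these two properties for the graphs $G_n$ of~\cite{BK}.

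When $H'$ is not perfect, the conclusion of Theorem~\ref{star} can fail, but a weaker one may survive. Say that $H$ has the \emph{path property} if, for every $A\in G(H)$ and every knot $B$, some shortest path from $A$ to $B$ lies in $G(H)$ except possibly for its last vertex. This still implies (1) and (2) for $G(H)$, and it is what the argument in~\cite{BK} gives for transpositions.

\begin{theorem}\label{path}
If a finite marked group $H$ has the path property, then every submodule of $M(H)$ is cyclic. The converse holds whenever $H''$ is perfect, in particular whenever $H$ is metabelian.
\end{theorem}

This covers the dihedral groups of order $2n$, $n$ odd, that is, surjective Fox $n$-colorings. One might now expect (2) to hold for all finite groups, or at least for those satisfying (1). This is false.

\begin{theorem}\label{example}
There is a metabelian marked group $H$ of order $6250$, with $f(H)=1$, and there are two knots in $G(H)$ at Gordian distance two that have no common neighbor in $G(H)$.
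\end{theorem}

Our constructions combine two known ideas. One is Johnson's way of steering a band through a knot complement so that a coloring extends~\cite{Jo}. The other is to tie several clasps together in a Brunnian pattern, which disappears as soon as one clasp is opened. It comes from the theory of finite type invariants~\cite{Ha,St} and was applied to the Gordian graph in~\cite{Ba2,Mi}. We prove Theorem~\ref{density} in Section~2, construct paths in Section~3, and obstruct them in Section~4. The last section describes what remains open.

\section{Arbitrary quotients of knot groups}

Let $H$ be a marked group. Since $H=\langle\mu\rangle H'$, every conjugate of $\mu$ has the form $\mu^g$ with $g\in H'$. Finitely many of these generate $H$, and making them commute with $\mu$ makes $H$ cyclic. Hence $f(H)$ is finite. Similarly, the elements $[\mu,g]$, $g\in H'$, normally generate $H'$. In $M(H)$ we have
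$$[\mu,g]=(1-t)g,\qquad [\mu,\mu^g]=(1-t)^2g.$$
Thus $1-t$ acts surjectively on $M(H)$. If $H$ is finite, it acts bijectively on every submodule, and the image of $N(g)$ in $M(H)$ is $\Lambda g$.

We describe crossing changes by discs. A \emph{lasso} on a knot $K$ is an embedded disc $a$ whose boundary meets $K$ in an arc and whose interior meets $K$ transversally in one point. Replacing the arc $K\cap\partial a$ by the rest of $\partial a$ gives a knot $K^a$. This is a crossing change, and all crossing changes arise in this way. The same disc is a lasso on $K^a$, and $(K^a)^a=K$.

The \emph{core} of $a$ is an arc in $a$ from $K\cap\partial a$ to the interior intersection point. An isotopy supported near $a$ and preserving $K$ makes the lasso \emph{thin}, that is, a narrow band along the core ending in a small disc. By general position, any path in $S^3\setminus K$ and any further lasso can therefore be moved off finitely many given disjoint lassos. In particular, if $d(K,L)=m$, then $L=K^{a_1\cdots a_m}$ for some disjoint lassos $a_1,\dots,a_m$ on $K$.

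A small ball around $a$ meets $K$ in a trivial two-string tangle. The group of this tangle is freely generated by the meridians $x,y$ at the two ends of the core, based along the core. Once we impose $[x,y]=1$, the Wirtinger relations no longer distinguish the two versions of the crossing. Hence
\begin{equation}\label{common}\tag{$\ast$}
\pi K/\langle\!\langle [x,y]\rangle\!\rangle=\pi K^a/\langle\!\langle [x',y']\rangle\!\rangle,
\end{equation}
where $x',y'$ are the corresponding meridians of $K^a$. Both sides are the same quotient of the fundamental group of the complement of the knot and the ball.

Now let $\rho$ be a coloring of $K$. The pair $(\rho(x),\rho(y))$ is conjugate to $(\mu,\mu^g)$ for some $g\in H'$. We then say that $a$ has \emph{type} $g$. The type need not be unique, but the subgroup $N(a):=N(g)$ is. Lassos of all types exist, since the core may follow any path. If $N(a)$ is trivial, for instance if $a$ has type $1$, then by \eqref{common} the knot $K^a$ inherits a coloring, and lassos disjoint from $a$ keep their types.

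The following lemma is our main tool. Iterated commutators are bracketed from the left, and for $n=1$ the symbol $[N_1,\dots,N_n]$ means $N_1$.

\begin{lemma}\label{steer}
Let $a_1,\dots,a_n,c$ be distinct members of a finite family of disjoint lassos on a colored knot $J$, where $n\geq1$. Suppose that $c$ has type $g$, and let
$$h\in g\,[N(a_1),\dots,N(a_n)].$$
Then $c$ can be replaced by a lasso of type $h$, disjoint from the other members, without affecting the isotopy class of $J^{T}$ for any subfamily $T$ that contains at least one $a_i$.
\end{lemma}

\begin{proof}
Deform the whole picture so that $c$ is thin as a lasso on $J$, while each $a_i$ is thin as a lasso on $J^{a_i}$. Then $J$ runs along both edges of the band of $a_i$, in opposite directions, and hooks around one strand at its end. If $y$ is the meridian of the hooked strand, the two edges have meridians $x$ and $x^{y^{\pm1}}$. So the image under $\rho$ of a small loop encircling the band normally generates $N(a_i)$. Let $X_i\subset H$ consist of the conjugates of this element and their inverses.

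If two normal subgroups are generated by conjugation invariant sets, then their commutator subgroup is generated by the commutators of elements of these sets. It follows that $[N(a_1),\dots,N(a_n)]$ is generated by the elements $[u_1,\dots,u_n]$ with $u_i\in X_i$. Since the replacement can be repeated, we may assume $h=g[u_1,\dots,u_n]^{\pm1}$.

Put the base point on the core of $c$, and conjugate $\rho$ so that the two meridians of $c$ map to $\mu$ and $\mu^g$. Let $\sigma_0,\sigma_1,\dots,\sigma_n$ be segments cutting across the bands of $c,a_1,\dots,a_n$, with the base point on $\sigma_0$. Surround each segment by a small disc transverse to its band. Join the disc around $\sigma_0$ to the others by $n$ disjoint narrow ribbons that avoid $J$ and all lassos. The result is a disc $D$. The group $\pi_1(D\setminus(\sigma_1\cup\dots\cup\sigma_n))$ has a free basis $z_1,\dots,z_n$, where $z_i$ follows the $i$-th ribbon and encircles $\sigma_i$. The ribbons may follow any homotopy classes of paths in $S^3\setminus J$, and $\rho$ is onto. Orienting the $z_i$ suitably, we can thus arrange $\rho(z_i)=u_i$ for all $i$. Thicken $D$ to a cylinder $D\times[0,1]$ that meets $J$ and the lassos only in the strips $\sigma_j\times[0,1]$.

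Let $w$ be a loop representing $[z_1,\dots,z_n]^{\mp1}$. Taking the band of $c$ sufficiently narrow, replace $\sigma_0\times[0,1]$ by the strip swept out by parallel translates of $\sigma_0$ along the graph of $w$. This inserts $w$ into the core of $c$. The meridians of the new lasso map to $\mu$ and $\rho(w)\mu^g\rho(w)^{-1}=\mu^h$, so it has type $h$.

Finally, fix $i$. The loop $w$ becomes null-homotopic when $\sigma_i$ is filled in. A null-homotopy gives a level preserving isotopy of the cylinder, fixed on its boundary and on the strips $\sigma_j\times[0,1]$ with $j\neq0,i$, that straightens the new strip. The knot $J^{a_i}$ does not meet $\sigma_i\times[0,1]$. So this isotopy takes the new lasso to $c$ while fixing $J^{a_i}$ and all members of the family other than $a_i$ and $c$. This proves the claim for all $T$ containing $a_i$.
\end{proof}

Let $P\subset H'$ be a normal subgroup of $H$. Call a knot \emph{$P$-accessible} if it has the form $A^{c_1\cdots c_m}$, where $A$ is colored and the $c_j$ are disjoint lassos with types in $P$. Since $G(H)$ is non-empty and $G$ is connected, every knot is $H'$-accessible.

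\begin{lemma}\label{access}
Suppose that $P=N(g_1)\cdots N(g_k)$ with $g_1,\dots,g_k\in P$. Then every $P$-accessible knot $C$ has the form $J^{e_1\cdots e_k}$, where $J$ is colored and the $e_i$ are disjoint lassos of types $g_i$.
\end{lemma}

\begin{proof}
Write $C=A^{c_1\cdots c_m}$ as above. Choose lassos $e_i$ on $A$ of types $g_i$, disjoint from each other and from the $c_j$. Regard $e_i$ as a lasso on $A^{e_i}$, and move a copy of it off $e_i$ within the small ball around $e_i$. This copy $e_i'$ is also a lasso on $A$, and the changes along $e_i$ and $e_i'$ cancel inside the ball. Hence changing $A$ along all the lassos $e_i,e_i',c_j$ produces $C$.

Up to conjugation, the group of the tangle in the ball maps onto $\langle\mu,\mu^{g_i}\rangle\subset\langle\mu\rangle P$. All its meridians therefore map to elements $\mu^p$ with $p\in P$. So $e_i'$ has a type in $P$, as do the $c_j$.

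Now apply Lemma~\ref{steer} with $n=1$, using $e_1,\dots,e_k$ in turn as $a_1$. As $P=N(e_1)\cdots N(e_k)$, we can give type $1$ to each $e_i'$ and each $c_j$, and changing all lassos still produces $C$. Let $J$ be the result of changing only the $e_i'$ and the $c_j$. It inherits a coloring, in which $e_i$ has type $g_i$.
\end{proof}

We can now prove Theorem~\ref{density}. Lemma~\ref{access} with $P=H'$ shows that every knot is within distance $f(H)$ of $G(H)$. Conversely, suppose that $K$ is colored and $K^{a_1\cdots a_k}=U$. By \eqref{common}, the group $H/N(a_1)\cdots N(a_k)$ is a quotient of $\pi U=\Z$, so $k\geq f(H)$. This proves the first assertion.

For the second, we need a standard fact. Let $Q$ be a normal subgroup of a finite group $H$. By a \emph{maximal} subgroup of $Q$ we will mean one that is maximal among the proper subgroups of $Q$ that are normal in $H$. Let $L_1,\dots,L_r$ be the maximal subgroups with non-abelian quotient. Each $Q/L_j$ is a product of non-abelian simple groups, and
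\begin{equation}\label{crt}\tag{$\ast\ast$}
Q'\longrightarrow Q/L_1\times\dots\times Q/L_r\quad\text{is surjective.}
\end{equation}
Indeed, $L_2,\dots,L_r$ all map onto the perfect group $Q/L_1$. Hence so does $[Q,Q,L_2,\dots,L_r]$, which dies in the other factors. The same holds for every index.

Let $H$ be finite and non-abelian. Clearly $f(H)\geq1$, and $M(H)$ is generated by $f(H)$ elements. Conversely, suppose that $g_1,\dots,g_k\in H'$ generate $M(H)$, with $k\geq1$. We argue as in Kutzko's theorem on normal generation~\cite{Ku}. Take $Q=H'$. Since $H/L_j$ is not abelian, there is $h_j\in H'$ with $[\mu,\mu^{h_j}]\notin L_j$. By \eqref{crt}, we may multiply $g_1$ by an element of $H''$ so that $g_1\equiv h_j$ modulo $L_j$ for all $j$. Then $N(g_1)\cdots N(g_k)$ lies in no $L_j$. It maps onto $M(H)$, so it lies in no maximal subgroup of $H'$ with abelian quotient either. Hence it equals $H'$, and Theorem~\ref{density} is proved.

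\begin{remark}
A connected sum is colorable as soon as one summand is. In particular, every vertex of $G(H)$ has a neighbor in $G(H)$, so (1) is equivalent to $f(H)\leq1$. Moreover, if $J\in G(H)$ has unknotting number $f(H)$, any two knots $A,B\in G(H)$ are joined within $G(H)$, via $A\#J$ and $B\#J$, by a path of length at most $d(A,B)+2f(H)$.
\end{remark}

\section{Rerouting shortest paths through colored knots}

As in~\cite{BK}, we modify a path one vertex at a time. Throughout this section, $P$ stands for $H''$. The plan is to reach the given vertex from a colored knot by a single lasso, and then to use the crossing changes leading to its neighbors to give that lasso type~$1$.

\begin{lemma}\label{twin}
Suppose that $P$ is perfect, and that every coset of $P$ in $H'$ contains an element $h$ with $N(h)\supset P$. Let $C$ be a $P$-accessible knot, and let $K_1,\dots,K_n$ be within distance one of $C$. Then some knot in $G(H)$ is within distance one of all of $K_1,\dots,K_n$.
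\end{lemma}

\begin{proof}
The trivial coset contains an element $g$ with $N(g)=P$. By Lemma~\ref{access}, we have $C=J^e$ for a colored knot $J$ and a lasso $e$ of type $g$. Choose lassos $a_i$ on $C$, disjoint from each other and from $e$, with $C^{a_i}=K_i$. If $K_i=C$, use a nugatory crossing. These are also lassos on $J$, and
$$J^{e\,a_i}=K_i\qquad(i=1,\dots,n).$$

We use Lemma~\ref{steer} in two ways, both of which preserve these equations. First, since $N(e)=P$, we can move the type of each $a_i$ freely within its coset of $P$. So we may assume $N(a_i)\supset P$ for all $i$. As $P$ is perfect, this gives
$$g\in P\subset[N(a_1),\dots,N(a_n)].$$
Second, we can therefore replace $e$ by a lasso $\tilde e$ of type $1$. The knot $J^{\tilde e}$ is colored, and the change along $a_i$ turns it into $K_i$.
\end{proof}

We now prove Theorem~\ref{star}. Here $P=H'$, so the condition on cosets just says $f(H)\leq1$, and every knot is $P$-accessible. Lemma~\ref{twin} thus provides a colored knot within distance one of all the $K_i$.

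To make this knot different from the $K_i$, we enlarge the group. Choose $\tau,h$ in the alternating group $\mathrm{Alt}_5$ with $[\tau,\tau^h]\neq1$, and $g\in H'$ with $N(g)=H'$. In $H\times(\mathrm{Alt}_5)^q$, the normal closure of
$$([\mu,\mu^g],[\tau,\tau^h],\dots,[\tau,\tau^h])$$
is the perfect group $H'\times(\mathrm{Alt}_5)^q$, as one sees by taking commutators with each factor. So $(\mu,\tau,\dots,\tau)$ is a marking, and this marked group again satisfies the hypothesis of the theorem. A knot colored by it lies in $G(H)$, and its group has at least $q$ homomorphisms to $\mathrm{Alt}_5$. For large $q$, it is none of the $K_i$, and hence is adjacent to all of them.

We may assume that the central knot $C$ is among the $K_i$. The new knot is then adjacent to $C$, so we can add it to the list and repeat. This yields the infinite clique. Finally, given a shortest path, replace its interior vertices successively by colored knots adjacent to the preceding and the following vertex. This proves Theorem~\ref{star}.

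\begin{remark}
Under the hypothesis of Theorem~\ref{star}, the inclusion of the clique complex of $G(H)$ into that of $G$, the Gordian complex, is a homotopy equivalence. Indeed, an uncolorable vertex of a finite subcomplex can be replaced by a colorable one adjacent to it and to all its neighbors in the subcomplex. The resulting simplicial map is contiguous to the inclusion. Iterating, we see that all relative homotopy groups vanish.
\end{remark}

Next, we deduce Theorem~\ref{filtration}. The elements $([\mu,g],1,\dots,1)$, $g\in H'$, and their analogues in the other coordinates, are commutators with $(\mu,\dots,\mu)$ and normally generate $(H')^n$ in $H^{[n]}$. Hence $H^{[n]}$ is a marked group with commutator subgroup $(H')^n$, and $M(H^{[n]})=M(H)^n$. The coordinate projections show that the chain is descending. They also show that a knot in $G(H^{[n]})$ has at least $n$ homomorphisms to the finite group $H$, which gives (3). If $H'$ is perfect, then $f(H^{[n]})=1$ by Theorem~\ref{density}, and Theorem~\ref{star} gives (1) and (2). Otherwise $M(H)^2$ is not cyclic, so the unknot has no neighbor in $G(H^{[2]})$.

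\medskip
In the rest of this section we prove the converse statement of Theorem~\ref{path}. Let $H$ be finite, with $P=H''$ perfect.

We first check that the condition on cosets in Lemma~\ref{twin} is automatic. Let $L_1,\dots,L_r$ be the maximal subgroups of $P$, in the sense of Section~2. All quotients $P/L_j$ are non-abelian. Let $Z_j$ be the kernel of the action of $H$ on $P/L_j$ by conjugation, so that $Z_j\cap P=L_j$. Fix $g\in H'$. We claim that for each $j$ there is $p_j\in P$ with $[\mu,\mu^{gp_j}]\notin Z_j$. We work in the marked group $\overline H=H/Z_j$, whose second derived subgroup is $\overline P\cong P/L_j$, and distinguish two cases.

\smallskip
\noindent
1) The image of $g$ is not in $\overline P$. Then $(1-t)^2g\neq0$ in $M(\overline H)$, and we take $p_j=1$.

\smallskip
\noindent
2) The image of $g$ is in $\overline P$. If the claim fails, the elements $\mu^p$, $p\in\overline P$, generate an abelian group normalized by $\overline P$. Its intersection with $\overline P$ is an abelian normal subgroup of $\overline P$, hence trivial, and contains all $[\mu,p]$. So $\mu\in Z_j$ and $Z_j=H$. This is impossible, as $P/L_j$ is non-abelian.

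\smallskip
\noindent
By \eqref{crt}, there is $p\in P$ congruent to $p_j$ modulo $L_j$ for all $j$. The subgroup $[N(gp),P]$ of $P$ is normal in $H$ and lies in no $L_j$. So it equals $P$, and $N(gp)\supset P$, as required.

Now assume that all submodules of $M(H)$ are cyclic. By induction along a shortest path, it suffices to find a colored common neighbor of a colored knot $A$ and a knot $B=A^{ab}$ at distance two. Let $v,w\in M(H)$ be the classes of types of $a,b$. The module $\Lambda v+\Lambda w$ is isomorphic to a finite quotient ring of $\Lambda$, which is a product of local rings. In each factor, $v$ or $w$ is a unit. Hence there is $\lambda\in\Lambda$ such that $w+\lambda v$ generates $\Lambda v+\Lambda w$.

The image of $N(a)$ in $M(H)$ is $\Lambda v$, so Lemma~\ref{steer} lets us modify $b$ until its type has class $w+\lambda v$. The image of $N(b)$ then contains $v$, so we can modify $a$ until its type lies in $P$. Neither step changes $A^{ab}=B$. The knot $C=A^a$ is now $P$-accessible and within distance one of $A$ and $B$. Lemma~\ref{twin} replaces it by a colored knot, which is adjacent to both since $d(A,B)=2$. Thus $H$ has the path property.

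\section{Obstructing colored shortest paths}

Our obstructions come from the Alexander module $\A_K=M(\pi K)$, which surjects onto $M(H)$ whenever $K\in G(H)$. A bar denotes the involution $t\mapsto t^{-1}$ of $\Lambda$, and a star the conjugate transpose. For a fixed maximal ideal $\m\subset\Lambda$, with finite residue field $\F$, put
$$r(K)=\dim_\F\A_K/\m\A_K.$$
Recall that $\bigoplus_k\m^k/\m^{k+1}$ is a polynomial ring $\F[X,Y]$. If $K$ and $L$ are adjacent, then \eqref{common} gives $\A_K/\Lambda v\cong\A_L/\Lambda v'$ for some elements $v,v'$. Hence $|r(K)-r(L)|\leq1$, and if $r(L)=r(K)+1$, then $v\in\m\A_K$.

We first complete the proof of Theorem~\ref{path}. Let $H$ be finite with the path property. Then $f(H)\leq1$, so $M(H)\cong\Lambda/I$ for some ideal $I$. Suppose that the finite ring $\Lambda/I$ has a non-principal ideal. Then one of its local factors has a non-principal maximal ideal. As $\m/\m^2$ is two-dimensional, this means that $I\subset\m^2$ for some $\m$. Note that $1-t\notin\m$.

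By Theorem~\ref{density}, there is a lasso $a$ on the unknot with $U^a\in G(H)$. Take the connected sum of four copies of the pair $(U,a)$. This is an unknot with lassos $a_1,\dots,a_4$, and $A=U^{a_1a_2}=U^a\#U^a$ lies in $G(H)$.

The change along $a_i$ is a $\pm1$-surgery on a crossing circle, obtained by banding together two oppositely oriented meridians along the core. The equivariant linking numbers of these framed circles, in the infinite cyclic cover of $S^3\setminus U$, form a Hermitian presentation matrix for the Alexander module of the resulting knot~\cite[Section~7.C]{Ro}. Initially this matrix is diagonal, with all diagonal entries equal to an element $\phi$ for which $\A_{U^a}\cong\Lambda/(\phi)$. In particular, $\phi\in I\subset\m^2$.

Along a lift of a core run two oppositely oriented strands, which belong to consecutive lifts of the crossing circle. So passing a finger of the band of $a_j$ through the band of $a_i$ adds $\pm t^k(1-t)(1-t^{-1})$ to the entry $(i,j)$, adds its conjugate to the entry $(j,i)$, and changes nothing else. The sign and the exponent $k$ are at our disposal. Doing this repeatedly with $i\in\{1,2\}$ and $j\in\{3,4\}$, we obtain a knot $B=A^{a_3a_4}$ with presentation matrix
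$$\begin{pmatrix}\phi\,\mathrm{Id}&W\\ W^*&\phi\,\mathrm{Id}\end{pmatrix},$$
where $W$ is any prescribed $2\times2$ matrix over $(1-t)^2\Lambda$.

Choose $W$ so that the entries of $W$ and $W^*$ lie in $\m$, and so that $\det W$ and $\det W^*$ are irreducible quadratic forms in $\m^2/\m^3\subset\F[X,Y]$. This is possible. Irreducible binary quadratic forms exist over $\F$, each of them is the determinant of a $2\times2$ matrix of linear forms, and $1-t$ is a unit at both $\m$ and $\overline\m$. If $\overline\m=\m$, the condition on $W^*$ follows from the one on $W$. If not, the two conditions are independent, by the Chinese remainder theorem.

We have $r(A)=2$ and $r(B)=4$, so $d(A,B)=2$. The path property gives a common neighbor $C\in G(H)$, and necessarily $r(C)=3$. Thus $\A_B$ surjects onto $\A_C/\Lambda v$ for some $v\in\m\A_C$. Since $\A_C$ surjects onto $\Lambda/\m^2$, it follows that $\A_B$ surjects onto $\Lambda/(\m^2,\xi)$ for some $\xi\in\m\setminus\m^2$. The images of the four generators give a non-zero vector over $\F$ that is annihilated, modulo the linear form $\xi$, by the linear part of the presentation matrix. So $\xi$ divides the determinant of this linear part in $\F[X,Y]$. But that determinant is a product of two irreducible quadratic forms. This contradiction finishes the proof of Theorem~\ref{path}.

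\medskip
We turn to Theorem~\ref{example}, where both endpoints have to be colorable. Put
$$s=1+t,\qquad\m=(5,s),\qquad I=(125,\,5s,\,s^2-75),\qquad R=\Lambda/I.$$
Then $\m^3\subset I\subset\m^2$. The $\F_5$-vector space $\m^2/\m^3$ has basis $25,\,5s,\,s^2$, and $I/\m^3$ is spanned by $5s$ and $s^2-75$. Additively, $R\cong\Z/125\oplus\Z/5$, with generators $1$ and $s$. In $R$, the element $1-t=2-s$ is a unit, and $t^{10}=1-10s+45s^2=1$. So we may form
$$H=R\rtimes\Z/10,$$
where a generator $\mu$ of $\Z/10$ acts by $t$. This is a metabelian marked group of order $6250$, with $M(H)=H'=R$ and hence $f(H)=1$. A knot $K$ lies in $G(H)$ if and only if $\A_K$ surjects onto $R$.

Let $V$ be a Seifert matrix of $K$, of size $2g$. The Hermitian matrix
$$\Omega=(1-t)V+(1-t^{-1})V^T$$
presents $\A_K/\m^3\A_K$ over the local ring $\Lambda/\m^3$. Its determinant is $((1-t)^2/t)^g\Delta_K$, where $\Delta_K$ is the Conway normalized Alexander polynomial. Note that $(1-t)^2/t\equiv1$ modulo $\m$. We extract two invariants from $\Omega$, keeping in mind that the non-zero squares in $\F_5$ are $\pm1$.

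Modulo $\m$, the matrix $\Omega$ is the symmetric form $2(V+V^T)$ over $\F_5$, of nullity $r(K)$. Let $\delta(K)\in\F_5^\times/\{\pm1\}$ be the discriminant of its non-degenerate part. Stabilizing $V$ adds a hyperbolic plane, so $\delta(K)$ is a knot invariant. Up to normalization, it is Lipson's singular determinant~\cite{Li}. Its behavior under crossing changes, part (a) below, is known; see~\cite{JL}.

If $r(K)=1$, then $\Omega$ is congruent over $\Lambda/\m^3$ to a block sum $(\theta)\oplus\Omega_1$, with $\theta\in\m$ and $\Omega_1$ invertible. In this case $K\in G(H)$ if and only if $\theta\in I$, or equivalently $\Delta_K\in I$. Comparing determinants then gives
$$\Delta_K\equiv\pm\,\delta(K)\,\theta\pmod{\m^3}.$$
So $\theta(K)=\theta\in\m^2/\m^3$ is an invariant of such knots, up to sign.

\begin{lemma}\label{invariants}
Let $K$ and $L$ be adjacent knots.
\begin{enumerate}
\item[(a)] If $r(K)\neq r(L)$, then $\delta(K)=\delta(L)$.
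\item[(b)] If $r(K)=r(L)=1$ and $K,L\in G(H)$, then $\theta(K)=\pm\theta(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Seifert's algorithm gives surfaces for $K$ and $L$ that differ by a full twist in one band. Their Seifert matrices differ by $\pm ee^T$ for an integer vector $e$. Hence $\Omega_L=\Omega_K+\varepsilon ee^*$, where $\varepsilon=\pm(2-t-t^{-1})$ is congruent to $\pm1$ modulo $\m$.

Work first over $\F_5$, and regard $e$ as a linear functional. Suppose that $e(z)=1$ for some $z$ in the radical of $\Omega_K$. The splitting $\langle z\rangle\oplus\ker e$ is orthogonal for both forms. They agree on $\ker e$, and take the values $0$ and $\varepsilon$ on $z$. So $r(L)=r(K)-1$ and $\delta(L)=\delta(K)$. If instead $e$ vanishes on the radical of $\Omega_K$, then $r(L)\geq r(K)$. As we may exchange $K$ and $L$, this proves (a).

For (b), choose a basis over $\Lambda/\m^3$ in which $\Omega_K=(\theta)\oplus\Omega_1$, and write $e=(v,e_1)$ accordingly. By the previous paragraph, $v\in\m$. We have
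$$\Omega_L=\begin{pmatrix}\theta+\varepsilon v\bar v&\varepsilon v e_1^*\\ \varepsilon\bar v e_1&\Omega_1+\varepsilon e_1e_1^*\end{pmatrix},$$
and the lower right block is invertible because $r(L)=1$. Clearing the off-diagonal blocks leaves an upper left entry of the form $\theta+\kappa v\bar v$. Write $v\equiv5\alpha+\beta s$ modulo $\m^2$. Since $\bar s\equiv-s$ modulo $\m^2$, we find
$$\kappa v\bar v=\kappa(25\alpha^2-\beta^2s^2)\in\m^2/\m^3,$$
where we may regard $\kappa,\alpha,\beta$ as elements of $\F_5$. Both knots lie in $G(H)$, so this element lies in $I/\m^3$. That means $\kappa\alpha^2=3\kappa\beta^2$. As $3$ is not a square in $\F_5$, either $\kappa=0$ or $\alpha=\beta=0$. In both cases $\kappa v\bar v=0$.
\end{proof}

Take any knot $K_0$ with a genus one Seifert surface whose Seifert matrix is
$$V_0=\begin{pmatrix}2&3\\2&25\end{pmatrix}.$$
On a punctured torus, each primitive integer vector $e$ records the intersection numbers of the basis curves with a properly embedded arc. Inserting a full twist along that arc is a crossing change, and adds $\pm ee^T$ to the Seifert matrix, with either sign. Subtracting $ee^T$ for $e=(1,0)$, or adding it for $e=(1,-5)$, we obtain neighbors $A$ and $B$ of $K_0$ with
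$$V_A=\begin{pmatrix}1&3\\2&25\end{pmatrix},\qquad V_B=\begin{pmatrix}3&-2\\-3&50\end{pmatrix}.$$
These matrices have determinants $19$ and $144$. In genus one we have $\Delta=1+(t-2+t^{-1})\det V$, and $t-2+t^{-1}\equiv-s^2-4$ modulo $\m^3$. Therefore
$$\Delta_A\equiv-19s^2-75\equiv s^2-75,\qquad\Delta_B\equiv-144s^2-575\equiv s^2-75\pmod{\m^3}.$$
Modulo $\m$, the matrices $\Omega_A$ and $\Omega_B$ are $\mathrm{diag}(4,0)$ and $\mathrm{diag}(2,0)$. So $r(A)=r(B)=1$, both knots lie in $G(H)$, and
$$\delta(A)=\pm1,\qquad\theta(A)=\pm(s^2-75),$$
$$\delta(B)=\pm2,\qquad\theta(B)=\pm2(s^2-75).$$

The knots $A$ and $B$ are distinct, and by Lemma~\ref{invariants}(b) they are not adjacent. Hence $d(A,B)=2$. A common neighbor $C\in G(H)$ would have $r(C)=1$ or $r(C)=2$. In the first case, part (b) gives $\theta(A)=\pm\theta(B)$. In the second case, part (a) gives $\delta(A)=\delta(B)$. Both are false, which proves Theorem~\ref{example}.

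\section{Questions on solvable quotients}

Theorem~\ref{density} settles the question of density for all groups, and Theorem~\ref{filtration} decides which finite groups filter $G$ by their powers. We have not classified the individual finite groups for which $G(H)$ is isometrically embedded. By Theorem~\ref{star}, any exception has a non-abelian solvable quotient.

Such groups behave in various ways. The dihedral group of order ten has the path property, but does not satisfy the conclusion of Theorem~\ref{star}. Indeed, the unknot and the trefoil have $r=0$ and different values of $\delta$, so by Lemma~\ref{invariants}(a) they have no 5-colorable common neighbor.

On the other hand, the path property does not force $H''$ to be perfect. Suppose that every $N(g)$ is trivial or equal to $H'$, as happens for $S_4$ marked by a transposition. Given a colored knot $A$ and $B=A^{ab}$, either $N(b)$ is trivial and $A^b$ is colored, or Lemma~\ref{steer} gives $a$ type $1$ and $A^a$ is colored. This recovers the path property of symmetric groups found in~\cite{BK}.

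It would be interesting to know whether the path property of a finite group depends only on its largest solvable quotient. We also do not know whether the additive error $2f(H)$ in the remark at the end of Section~2 is ever attained for a non-abelian group. For the knots of Theorem~\ref{example}, the distance within $G(H)$ is three or four.

\end{document}
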